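# Analytic Study of Phonon Mode Effects on the Critical Region of the Chiral Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how a fluctuating quark-number density (phonon) mode changes the critical region of the QCD critical point. A numerical renormalization-group study found an expansion of this region and attributed it to a generic level repulsion between curvature masses. We show that the region extends above the critical temperature by $T_c(G+w)-T_c(G)$, where $G$ is the density coupling and $w$ is fixed by the universal Ising crossover function. This formula becomes exact for a light density mode at any $N_c$, and at large $N_c$ for any mass of the mode. It gives a necessary and sufficient condition for expansion, and we derive its asymptotic counterpart for all higher cumulants. For a cold critical point at large $N_c$, attraction shrinks the region and repulsion enlarges it, independently of the mesonic potential and the quark mass. Level repulsion by itself causes a contraction. In a lattice model containing only the mixing, we prove that strong mixing drives the extent of the region to its smallest possible value.

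## 1. Introduction

The search for a critical point is a central goal in the study of the QCD phase diagram. An experiment can detect the point only through the surrounding critical region, where quark-number fluctuations are enhanced. Universality does not fix the size of this region, and the sign problem prevents a direct lattice calculation. Effective models have therefore been the main tool [1].

The soft mode at the critical point involves both the chiral condensate and the quark-number density [2]. Kamikado, Kunihiro, Morita and Ohnishi (KKMO) [3] added a density field $\varphi$ to the quark-meson (QM) model. They solved its functional renormalization group (FRG) equation in the local potential approximation (LPA) for four values of the coupling, and found that the critical region became up to twice as long. They ascribed this to level repulsion between the $\sigma$ and $\varphi$ curvature masses. They also argued that the effect is generic and independent of the sign of the force. Higher cumulants were left open.

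Later work has described the mixing in more detail [4], related the cumulants with and without a mean vector field [5], and mapped critical regions numerically in the presence of vector interactions [6]. Analytic treatments express the size of the region through the parameters of a map to the Ising model, whose scaling at small quark mass is known [7]. To our knowledge, the dependence of the size on the density coupling has not been derived, and the proposed mechanism has not been tested.

In the present work we derive this dependence, including the Ising fluctuations of the mixed soft mode. The size formula is a leading-order result in two controlled limits. The test of the mechanism also includes a rigorous bound that does not rely on either limit.

Section 2 introduces the model and reduces it to a theory of the soft mode. Section 3 treats the position of the critical point, the size of the critical region and the role of the curvature masses. Section 4 gives a summary.

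## 2. Formulation

### 2.1 Effective model and a sum rule

The Euclidean Lagrangian of Ref. [3], defined with an ultraviolet cutoff, is

$$
\mathcal L=\mathcal L_{\rm QM}\big|_{\mu\to\nu}+\tfrac12(\partial\varphi)^2+\tfrac12m^2\varphi^2,
\qquad \nu=\mu+g_d\varphi . \tag{1}
$$

Here $\mathcal L_{\rm QM}$ contains the quarks, the fields $(\sigma,\vec\pi)$ with Yukawa coupling $g_s$, and the explicit symmetry breaking. We write $G=g_d^2/m^2$. The force is attractive for $G>0$. Repulsion corresponds to imaginary $g_d$, so that $G<0$.

Let $P$ be the pressure and $\chi_j=\partial^jP/\partial\mu^j$. The critical region is the neighborhood of the critical point in which $\chi_2>X$. Its *length* $L$ is the difference between its highest temperature and $T_c$. KKMO take $X$ to be three times the slowly varying free-quark susceptibility. We keep $X$ fixed, so that a change of normalization is not counted as a change of size.

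The shift $\varphi\to\varphi+s$, $\mu\to\mu-g_ds$ changes the action only by a constant and a term linear in $\varphi$. Such terms pass unchanged into the effective action. The exact effective potential therefore has the form

$$
U=\tfrac12m^2\varphi^2+W(\sigma,\mu+g_d\varphi). \tag{2}
$$

The LPA flow of Ref. [3] preserves this form too. The density is $n=-\partial_\nu W$, so the gap equation for $\varphi$ gives $\varphi=g_dn/m^2$.

Let $H$ be the Hessian of $U$ and $e=(0,1)^T$. Differentiating both gap equations with respect to $\mu$ gives

$$
H\,(\partial_\mu\sigma,\partial_\mu\varphi)^T=-(H-m^2)e/g_d .
$$

Since $\partial_\mu\varphi=g_d\chi_2/m^2$, we obtain, for real $g_d$,

$$
1+G\chi_2=m^2(H^{-1})_{\varphi\varphi}
=m^2\left(\frac{\sin^2\theta}{M_-^2}+\frac{\cos^2\theta}{M_+^2}\right). \tag{3}
$$

Here $M_\pm^2$ are the eigenvalues of $H$, and $\theta$ is the angle between the soft eigenvector and the $\sigma$ axis. Equation (3) is analogous to the compressibility sum rule of an electron gas. A general relation between susceptibilities and the inverse Hessian is given in Ref. [4].

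It follows that $M_-^2<m^2/(1+GX)$ throughout the critical region. The softening observed by KKMO is thus required by an exact identity. It does not, however, tell us whether the region grows.

### 2.2 Free energy in two controlled limits

We consider two limits.

**(I)** $g_d,m\to0$ at fixed $G>0$ and arbitrary $N_c$. The last two terms of (1) become $(\partial\nu)^2/2g_d^2+(\nu-\mu)^2/2G$, so loops of $\nu$ are suppressed. All $\sigma$ and $\pi$ loops are retained. This is the Kac limit [8].

**(II)** $N_c\to\infty$ at fixed $m$, $g_s^2N_c$ and $g_d^2N_c$, with the mesonic potential equal to $N_c$ times a fixed function of $M=g_s\sigma$. Either sign of $G$ is allowed.

In both limits the $\varphi$ integral is given by its saddle point, except very near the critical point. After a Legendre transformation, the static free energy is

$$
F[n]=F_0[n]-\frac12\int d^3x\; n\,\frac{g_d^2}{m^2-\nabla^2}\,n ,
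$$

$$
F_0[n]=\int d^3x\left[f(T,n)+\frac{K_0}{2}(\nabla n)^2+\cdots\right]. \tag{4}
$$

The functional $F_0$ belongs to the model with $g_d=0$. In (I) it is the exact free energy of that model. In (II) it is the saddle-point free energy before the Maxwell construction.

For uniform matter we recover the known relations [5, 8, 9]

$$
\mu=f_n-Gn,\qquad \chi_2^{-1}=f_{nn}-G, \tag{5}
$$

where subscripts on $f$ denote derivatives. We define

$$
G_*(T)=\min_n f_{nn}(T,n), \tag{6}
$$

with the minimum taken over the densities of the chiral transition and attained at $n_*(T)$. Above the critical temperature of the uncoupled model, $1/G_*$ is the peak height of its susceptibility.

We assume throughout that the critical point is an ordinary one. This means that the minimum in (6) is unique and nondegenerate, that $G_*'(T)>0$ in the range considered, and that the stiffness $K$ defined below is positive. It also means that no other phase intervenes, such as a modulated phase or the high-density branch found in Ref. [3].

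### 2.3 Fluctuations of the soft mode

We expand (4) in $\rho=n-n_*(T)$. The cubic term vanishes by (6), and up to a constant

$$
F-\mu\!\int\! n=\int d^3x\left[\frac K2(\nabla\rho)^2+\frac t2\rho^2+\frac u4\rho^4-h\rho+\cdots\right], \tag{7}
$$

where

$$
t=G_*(T)-G,\qquad h=\mu-f_n(T,n_*)+Gn_*,
$$

$$
u=\frac{f_{nnnn}}6,\qquad K=K_0+\frac{G}{m^2}. \tag{8}
$$

The omitted terms can be estimated by power counting. In microscopic units, $F/T$ has an overall factor $1/\epsilon$. In (I) the unit of length is $1/m$ and $\epsilon\propto m^3$. In (II), $\epsilon=1/N_c$. Now rescale lengths by $1/\epsilon$ and the field by $\epsilon$. An operator with $p$ fields and $q$ derivatives acquires the factor $\epsilon^{p+q-4}$.

For $t=O(\epsilon^2)$ and $h=O(\epsilon^3)$ in these units, the displayed terms are of order one and the others vanish as $\epsilon\to0$. Loops with microscopic momenta shift the origins of $\rho$, $t$ and $h$, and make vanishing relative corrections to $K$ and $u$. We absorb the shifts by measuring $t$ from the true critical point and $h$ from the true transition line.

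What remains is the continuum three-dimensional $\phi^4$ theory, with its fluctuations kept to all orders. This is the standard critical crossover limit [10], whose large-$N$ version was discussed in Ref. [11].

Define the Ginzburg scale

$$
t_G=\frac{u^2T_c^2}{K^3}. \tag{9}
$$

If lengths are measured in units of $\sqrt{K/t_G}$ and $\rho$ in units of $\sqrt{t_G/u}$, only two parameters remain in the Boltzmann weight. Hence

$$
P_{\rm sing}=\frac{t_G^2}{u}\,\Phi(\tau,\eta),\qquad
\tau=\frac t{t_G},\quad \eta=\frac{h\,u^{1/2}}{t_G^{3/2}}, \tag{10}
$$

where $\Phi$ is universal and, in particular, independent of $G$.

For large arguments $\Phi$ takes the Landau form. For small arguments it obeys Ising scaling, with susceptibility exponent $\gamma=1.2371$ and gap exponent $\Delta=1.5635$ [12].

## 3. Analytic results

We first locate the critical point and obtain the size of the region around it. We then evaluate the size in two regimes where the details of the model drop out. Finally we isolate the effect of level repulsion.

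### 3.1 Phase structure

The critical point is at $t=h=0$. Thus $T_c(G)$ is the inverse function of $G_*(T)$. Using $f_{nn}=G$ and $f_{nnn}=0$ there, we find

$$
T_c'\equiv\frac{dT_c}{dG}=\frac1{f_{nnT}}>0,\qquad
\frac{d\mu_c}{dG}=f_{nT}\,T_c'-n_* . \tag{11}
$$

The coefficient $f_{nT}$ is the slope $d\mu/dT$ of the phase boundary. When it is negative, attraction moves the critical point to higher $T$ and lower $\mu$. This is the direction found in Ref. [3].

### 3.2 Susceptibilities and the size of the critical region

At fixed $t>0$, the susceptibility of the $\phi^4$ theory is largest at $h=0$, by the Griffiths–Hurst–Sherman (GHS) inequality [13]. On this line, (10) gives

$$
\chi_2^{-1}=t_G\,Y(t/t_G).
$$

The universal function $Y$ is increasing, with $Y\simeq\tau$ for $\tau\gg1$ and $Y\propto\tau^\gamma$ for $\tau\ll1$.

Let $t=w$ be the top of the critical region, where $\chi_2=X$. By (8), its temperature satisfies $G_*(T)=G+w$. This gives our main formula:

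$$
\boxed{\;L=T_c(G+w)-T_c(G),\qquad w=t_G\,Y^{-1}\!\left(\frac1{Xt_G}\right).\;} \tag{12}
$$

For $Xt_G\ll1$ we have $w=1/X$. In that case (12) also follows directly from (5) and (6), without expanding in $\rho$. The formula therefore covers moderate thresholds as well as the Ising regime. Its relative corrections vanish in either limit (I) or (II).

For $Xt_G\ll1$,

$$
\frac{dL}{dG}=T_c'(G+1/X)-T_c'(G). \tag{13}
$$

*Attraction lengthens the region at all such thresholds if and only if $T_c(G)$ is strictly convex.* The top of the region, $T_c(G+1/X)$, always rises with $G$, but the critical point may rise faster.

For $Xt_G\gtrsim1$, the quantity $w$ is small and $L=T_c'w$. Introduce the effective exponent $\gamma_{\rm eff}=d\ln Y/d\ln\tau$, evaluated at $\tau=w/t_G$. Then

$$
\frac{d\ln L}{dG}=\frac{T_c''}{T_c'}+\left(1-\frac1{\gamma_{\rm eff}}\right)\frac{d\ln t_G}{dG}. \tag{14}
$$

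The region lengthens exactly when the right-hand side is positive. Field-theoretic and Monte Carlo calculations show that $\gamma_{\rm eff}$ varies monotonically between $1$ and $\gamma$ [10, 14].

In limit (II), all these quantities are smooth through $G=0$. Weak attraction and weak repulsion therefore have opposite first-order effects.

For $G>0$, no two-field calculation is needed to evaluate (12). Let $\chi_j^{0}$ be the cumulants of the uncoupled model on the line $\chi_3^0=0$. Differentiating $f_{nn}=1/\chi_2^0$ gives

$$
G=\frac1{\chi_2^0},\qquad
T_c'=-\frac{(\chi_2^0)^2}{\partial_T\chi_2^0},\qquad
u=-\frac{\chi_4^0}{6(\chi_2^0)^4}.
$$

We turn to higher cumulants. Let $L_j$ and $A_j$ be the length and area of the region $|\chi_j|>X_j$. We take $X_j$ large enough for Ising scaling to apply. Set

$$
\gamma_j=\gamma+(j-2)\Delta,\qquad \bar\gamma_j=\tfrac32j-2 .
$$

Differentiating (10) $j$ times with respect to $h$ gives

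$$
\chi_j=u^{j/2-1}\,t_G^{-\bar\gamma_j}\,|\tau|^{-\gamma_j}\,\Psi_j^\pm\!\left(\eta/|\tau|^\Delta\right),
$$

with universal functions $\Psi_j^\pm$.

The region therefore has a fixed shape in the variables $\tau/s$ and $\eta/s^\Delta$, where $s^{\gamma_j}=u^{j/2-1}t_G^{-\bar\gamma_j}/X_j$. The Jacobian is $dT\,d\mu=T_c'\,t_G^{5/2}u^{-1/2}\,d\tau\,d\eta$. Up to universal constants,

$$
L_j\propto T_c'\,t_G^{\,e_j}\left(\frac{u^{j/2-1}}{X_j}\right)^{1/\gamma_j},\qquad
A_j\propto \frac{T_c'\,t_G^{\,a_j}}{u^{1/2}}\left(\frac{u^{j/2-1}}{X_j}\right)^{(1+\Delta)/\gamma_j}, \tag{15}
$$

where

$$
e_j=1-\bar\gamma_j/\gamma_j,\qquad a_j=(1+\Delta)e_j+\tfrac32-\Delta .
$$

Both exponents decrease with $j$. They start from $e_2=0.192$ and $a_2=0.428$, and both tend to $1-3/(2\Delta)=0.041$. Thus $0<e_j,a_j<1/2$ for every $j\ge2$.

### 3.3 Two regimes of contraction

**Weak coupling at any $N_c$.** Take limit (I). Then choose $G$ and $1/X$ small enough that the relevant temperatures lie in the Ising scaling region of the uncoupled model. If its critical temperature is $T_0$, we have $G_*(T)\propto(T-T_0)^\gamma$. Hence $T_c-T_0\propto G^{1/\gamma}$, a shift law familiar from weakly coupled chains and layers [15].

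The nonuniversal amplitude cancels from (12), leaving

$$
\frac{L(G)}{L(0)}=(1+GX)^{1/\gamma}-(GX)^{1/\gamma}. \tag{16}
$$

This ratio is strictly decreasing because $\gamma>1$. It equals $0.75$ at $GX=1$. The result holds for $N_c=3$ with all chiral fluctuations included. Mean-field theory, which has $\gamma=1$, misses the effect.

**A cold critical point.** Take limit (II), and write $N=N_cN_f$. Define

$$
n=\frac{Nk_F^3}{3\pi^2},\qquad E_F=\sqrt{k_F^2+M(n)^2}.
$$

Here $M(n)$ is the nondegenerate minimum of the zero-temperature energy at fixed density. Let $\varepsilon(n)$ be the resulting energy density. Stationarity in $M$ gives $\varepsilon'(n)=E_F$ for any mesonic potential and quark mass.

The density of states is $Nk_FE_F/\pi^2$, so the Sommerfeld expansion reads

$$
f(T,n)=\varepsilon(n)-\frac N6\,k_FE_F\,T^2+O(T^4). \tag{17}
$$

The thermal shift of $M$ contributes only at order $T^4$.

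Let $G_0=\min_n\varepsilon''(n)$ be the coupling at which the critical point reaches $T=0$. If the uncoupled model has a first-order transition there, then $G_0<0$. At the minimizing density, $E_F'=G_0$ and $E_F''=0$. Since $k_F\propto n^{1/3}$,

$$
(k_FE_F)''=-\frac{2k_F}{9n^2}\,(E_F-3nG_0).
$$

All derivatives of $M(n)$ have dropped out. The thermal shift of $n_*$ affects the minimum (6) only at order $T^4$. We therefore obtain

$$
T_c^2=B\,(G-G_0)+O\big((G-G_0)^2\big),\qquad
B=\frac{3Nk_F^5}{\pi^4(E_F-3nG_0)}>0 . \tag{18}
$$

Thus $T_c(G)$ is concave near $G_0$. As long as the whole region lies in the Sommerfeld regime,

$$
L=\sqrt{T_c^2+Bw}-T_c . \tag{19}
$$

For $w=1/X$, this decreases as attraction raises $T_c$.

Ising fluctuations do not reverse the sign. As $G\to G_0$, the coefficients $u$ and $K$ tend to constants, which we assume positive as in Sec. 2.2. Hence $t_G\propto T_c^2$ and $T_c'\propto1/T_c$. Equation (14) becomes

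$$
\frac{d\ln L}{d\ln T_c}=1-\frac2{\gamma_{\rm eff}}<0 .
$$

In the Ising regime, (15) gives

$$
L_j\propto T_c^{\,2e_j-1},\qquad A_j\propto T_c^{\,2a_j-1}. \tag{20}
$$

Every exponent in (20) is negative. The first three pairs are:

| $j$ | exponent of $L_j$ | exponent of $A_j$ |
|---|---|---|
| 2 | $-0.62$ | $-0.14$ |
| 3 | $-0.79$ | $-0.58$ |
| 4 | $-0.83$ | $-0.70$ |

Attraction therefore shrinks the region of every cumulant, in both length and area. Repulsion enlarges it. Higher cumulants respond more strongly.

The model (1) does have cold critical points. In the chiral limit, with a sharp cutoff $\Lambda$ and $T=G=0$, its large-$N_c$ potential is

$$
\alpha M^2+\beta M^4-\frac N{\pi^2}\int_0^\Lambda dp\,p^2\max\!\left(\sqrt{p^2+M^2},\,\mu\right).
$$

The coefficient of $M^4$ is $\beta-N[1-\ln(\Lambda/\mu)]/8\pi^2$. That of $M^6$ is $N(\mu^{-2}+3\Lambda^{-2})/96\pi^2>0$. For $0<\ln(\Lambda/\mu)<1$, we can thus place a tricritical point at $T=0$ with $\beta>0$.

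A small quark mass and a small retuning turn it into an ordinary critical point at low $T$ [7]. At fixed potential, the kinetic term $(\nabla M)^2/2g_s^2$ makes $K$ positive and suppresses modulations when $g_s^2N_c$ is small.

The parameters of Ref. [3] lie in neither limit, so these results do not contradict its numerical data. Its LPA flow is also known to behave anomalously at low temperature [16], so (17) cannot be applied to it. To the extent that limit (I) approximates that calculation, the reported expansion means that the inverse peak height at $g_d=0$ is concave in $T$ over part of the relevant range. A one-field flow could test this.

### 3.4 Curvature masses

To identify what level repulsion does, we use the simplest static model that has the form (2). It has canonical gradient terms and the bare potential

$$
W=\frac r2\sigma^2+\frac\lambda4\sigma^4-b\,\sigma\nu-\frac{\chi_r}2\nu^2 . \tag{21}
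$$

The fields and $\mu$ are measured from reference values. The coefficient $r$ is linear in temperature, while $T$ in the Boltzmann weight is held fixed. The constant $\chi_r$ is a regular background susceptibility.

The coupling changes two entries of the curvature matrix:

$$
H_{\sigma\varphi}=-g_db,\qquad H_{\varphi\varphi}\equiv\bar m^2=\frac{m^2}{S},\qquad S=\frac1{1-G\chi_r}>0 .
$$

Only the first produces level repulsion. The factor $S$ is the usual Stoner factor. At the critical point the mixing angle is given by $\tan\theta=g_db/\bar m^2$, and below $\theta$ denotes this value.

The $\varphi$ integral is Gaussian. It leaves a theory of $\sigma$ in the field $h=Sb\mu$, with quadratic kernel $\tilde r+D(p)$, where

$$
\tilde r=r-\bar m^2\tan^2\theta,\qquad
D(p)=p^2\left(1+\frac{\bar m^2\tan^2\theta}{\bar m^2+p^2}\right). \tag{22}
$$

The downward shift of the lower level is absorbed in $\tilde r$, so it only moves the critical point. The remaining effect of the mixing is that $D(p)>p^2$, which suppresses fluctuations.

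**The flow equation.** The same effect can be seen in the flow used by KKMO. The static $\sigma$–$\varphi$ part of that flow is

$$
\partial_kU=\frac{Tk^4}{6\pi^2}\,{\rm tr}\,(k^2+H)^{-1}.
$$

For (21), the right-hand side is independent of $\varphi$, so only a function of $\sigma$ runs. Let $V(\sigma)$ be $U$ minimized over $\varphi$. Then

$$
\det(k^2+H)=(k^2+\bar m^2)\,\big(D(k)+V''\big).
$$

We differentiate the logarithm of this identity with respect to $k^2$ at fixed $H$, and set $q^2=D(k)$. Up to a field-independent term, the flow becomes

$$
\partial_qV=T\left(\frac kq\right)^3\frac{q^4}{6\pi^2}\,\frac1{q^2+V''}. \tag{23}
$$

This is exactly the one-field flow at the reduced temperature $T(k/q)^3$, which lies between $T\cos^3\theta$ and $T$.

**Size of the region.** Suppose that $\lambda T$ is small compared with $\bar m$ and the cutoff. The argument of Sec. 2.3 then applies to $\sigma$, with $K=1/\cos^2\theta$ and $t_G=\lambda^2T^2\cos^6\theta$. Each $\mu$ derivative supplies a factor $Sb$. In the Ising regime, (15) gives

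$$
\frac{L_j(G)}{L_j(0)}=S^{\,j/\gamma_j}\,(\cos\theta)^{6e_j}. \tag{24}
$$

For $j=2$ this is $S^{1.62}(\cos\theta)^{1.15}$. The softening of the *diagonal* entry expands the region, while the *off-diagonal* entry contracts it.

For weak repulsion, $S<1$ and $\tan^2\theta<0$, so both effects reverse. An enhancement of fluctuations by a repulsive tail is also known in classical fluids [17].

The region of small curvature mass behaves differently. Set $\chi_r=0$, so that $\chi_2=b^2/V''$. For $M_0<m$, the condition $M_-<M_0$ is equivalent to $\det(H-M_0^2)<0$, that is,

$$
\frac{b^2}{\chi_2}<M_0^2\left(1+\frac{m^2\tan^2\theta}{m^2-M_0^2}\right). \tag{25}
$$

A fixed contour of $M_-$ thus corresponds to a susceptibility threshold that falls as the mixing grows. For small $M_0$, the length of this region scales as $(\cos\theta)^{6-8/\gamma}=(\cos\theta)^{-0.47}$. Level repulsion enlarges the region of small $M_-$ while it shrinks the region of large $\chi_2$.

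**A nonperturbative bound.** Finally we drop the assumption of small $\lambda$. Put the model with $\chi_r=0$ and real $g_d$ on a periodic cubic lattice of even side. Choose units in which $b$, $T$ and the lattice spacing equal one. In (22), replace $p^2$ by $\sum_i2(1-\cos p_i)$.

By the GHS inequality, it suffices to consider $h=0$. Let $z(\tilde r)$ be any infinite-volume limit of $1/\chi$, where $\chi=\sum_x\langle\sigma_0\sigma_x\rangle$. Let $w(\theta)$ be the length of the interval of $\tilde r$ on which $0<z<1/X$. It is proportional to $L$.

We prove that, *for all $\lambda,m,X>0$,*

$$
\frac1X<w(\theta)\le\frac1X+3\lambda I(\theta),\qquad
I(\theta)=\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\frac1{D(p)} . \tag{26}
$$

Since $I(\theta)\le I(0)/[1+m^2\tan^2\theta/(m^2+12)]$, the length tends to its infimum $1/X$ as $\theta\to\pi/2$. *In particular, $w(\theta)<w(0)$ for all sufficiently strong mixing.*

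The induced interaction is proportional to a free lattice propagator, so it is ferromagnetic and reflection positive. We may therefore use four established results.

1. Expectations of products of spins, and covariances of such products, are nonnegative (Griffiths [13]).
2. The connected four-point function satisfies $U_4\le0$ (Lebowitz [13]).
3. For $p\ne0$, the normalized Fourier modes satisfy $\langle|\sigma_p|^2\rangle\le1/D(p)$ [18].
4. The cumulants of $\sigma_0$ satisfy $|C_{2l}|\le c_l|C_4|^{l/2}$ for $l\ge2$, with numerical constants $c_l$. This follows from the Lee–Yang product representation [19].

First work in a finite volume $\Omega$, with $z=1/\chi$. Differentiation with respect to $\tilde r$, together with results 1 and 2, gives

$$
0\le z'=1+\frac{z^2}2\sum_{x,y}U_4(0,x,y,y)\le1-\frac{z^2}2|C_4| . \tag{27}
$$

Integration by parts gives $\tilde r\chi+\lambda\sum_x\langle\sigma_0^3\sigma_x\rangle=1$. Results 1 and 2 imply $0\le\langle\sigma_0^3\sigma_x\rangle\le3\langle\sigma_0^2\rangle\langle\sigma_0\sigma_x\rangle$. Bounding $\langle\sigma_0^2\rangle$ by result 3, we obtain

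$$
\tilde r\le z\le\tilde r+3\lambda\left(\frac1{z\Omega}+\frac1\Omega\sum_{p\ne0}\frac1{D(p)}\right). \tag{28}
$$

By (27) and (28), the functions $z$ converge locally uniformly along subsequences of volumes. Every limit is continuous and nondecreasing. It satisfies $z\ge\tilde r$, and also $z\le\tilde r+3\lambda I$ wherever $z>0$. The interval $0<z<1/X$ is therefore contained in $[-3\lambda I,\,1/X]$. This proves the upper bound in (26).

For the strict lower bound, we show that $|C_4|$ stays away from zero for $\tilde r\in[-3\lambda I,1/X]$, uniformly in the volume. Integration by parts and Hölder's inequality give

$$
\left|\lambda\langle\sigma_0^{2l+4}\rangle-(2l+1)\langle\sigma_0^{2l}\rangle\right|\le R\,\langle\sigma_0^{2l+2}\rangle , \tag{29}
$$

where $R$ is a uniform bound on the absolute row sum of the quadratic kernel. We also have $\langle\sigma_0^2\rangle^2\le\langle\sigma_0^4\rangle\le3\langle\sigma_0^2\rangle^2$. The case $l=0$ of (29) therefore keeps the variance away from zero and infinity.

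Suppose that $C_4\to0$ along some sequence. By result 4, the moments converge along a subsequence to those of a Gaussian with variance $v>0$. Equation (29) would then give $|\lambda(2l+3)v^2-1|\le Rv$ for every $l$, which is impossible.

Thus (27) gives $z'\le1-cz^2$ with a uniform constant $c>0$. The integrated inequality survives the infinite-volume limit. Hence $z$ needs an interval strictly longer than $1/X$ to rise from $0$ to $1/X$. This completes the proof of (26).

## 4. Summary

We have derived how the critical region depends on the coupling to the quark-number density mode. For a light mode at any $N_c$, and for any mass at large $N_c$, its length is given by (12). Equations (13) and (14) decide whether it expands, and (15) gives the asymptotic length and area for every cumulant.

Attraction moves the top of the region to higher temperature, in agreement with Ref. [3]. An increase in size, however, is not generic. The region contracts under weak long-range attraction, according to (16). It also contracts around a cold critical point at large $N_c$, according to (19) and (20), and there repulsion has the opposite effect.

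Level repulsion does not by itself produce an expansion. In the model that isolates it, it shifts the critical point and stiffens the soft mode. The resulting contraction is given by (24) at weak self-coupling. Equation (26) proves a contraction at strong mixing for every self-coupling.

We have not determined the sign of the effect for $N_c=3$ with a heavy, strongly coupled density mode, and we have considered only static quantities. Useful next steps would be to compute the first corrections to (12) and to evaluate it with the susceptibility peak obtained from functional QCD calculations.
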